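\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bfe}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{Coordination Games on Directed Graphs of Small Indegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a coordination game on a directed graph each node picks a colour from its own list and is paid for every in-neighbour that picks the same colour. Apt, Simon and Wojtczak proved that on an open chain of $m$ cycles of length $v$ a Nash equilibrium can be reached from any joint strategy in $3vm^3$ profitable deviations, and a strong equilibrium in $4vm^4$. They conjectured that a strong equilibrium can be reached on every graph of indegree at most two.

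We refute the conjecture by a game with nine nodes and three colours. On the other hand, we prove that on these graphs a strong equilibrium always exists and can be computed in linear time. For open chains we lower the two bounds to $4vm$ and $8vm$, which is optimal up to a constant factor. The first bound holds for arbitrary weights, and strong equilibria remain reachable on weighted chains.

Finally, we show that for indegree three and three colours the existence problems are NP-complete and finding a mixed Nash equilibrium is PPAD-hard. The latter confirms a second conjecture of the same authors.
\end{abstract}

\section{Introduction}

\subsection{Background}

The simplest way to look for a pure Nash equilibrium is to let dissatisfied players switch to better strategies, one at a time. In potential games this process always stops \cite{MS96}. In the larger class of \emph{weakly acyclic} games \cite{You93,Mil96} it can be made to stop, from any starting point, by choosing the switches well. If groups of players may switch together, the corresponding notions are those of a strong equilibrium and of a \emph{c-weakly acyclic} game. So for a given class of games one may ask whether equilibria exist, whether the players can reach them, and how many steps they need.

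\subsection{Motivation}

We consider these questions for coordination games on directed graphs, in which each player wants to agree with his in-neighbours but has his own list of available colours. Already for indegree three such a game may have no Nash equilibrium \cite[Example 1]{ASW}. The main positive results of Apt, Simon and Wojtczak \cite{ASW} concern \emph{open chains of cycles}, which have indegree two. Their paper closes with two conjectures.
\begin{itemize}
\item \emph{Conjecture 1.} If no node has indegree above two, then the game is c-weakly acyclic.
\item \emph{Conjecture 2.} It is PPAD-hard to find a mixed Nash equilibrium of a coordination game.
\end{itemize}
The first one concerns games without weights and bonuses, and the authors report that it is supported by computer simulations. They also ask whether games on weighted open chains are c-weakly acyclic.

\subsection{Related work}

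On undirected graphs coordination games have a potential; see \cite{AKRSS,RS15}. The directed version was introduced in \cite{ASW16}, where the existence of Nash and of strong equilibria was shown to be NP-complete.

Open chains were first treated by Simon and Wojtczak \cite{SW16}. For $m$ cycles of length $v$ they state the bounds $\cO(vm^2)$ for improvement paths, $\cO(vm^3)$ for coalitional improvement paths, and $\cO(vm^3)$ for improvement paths on weighted chains. The full paper \cite{ASW} proves the bounds $3vm^3$ and $4vm^4$ for unweighted chains. These proofs stabilise one cycle at a time. The paper \cite{ASW} also shows that all games with two colours are c-weakly acyclic, and gives a game of larger indegree whose strong equilibria cannot be reached from some joint strategy.

The complexity of mixed equilibria was already raised in \cite{SW17}. For undirected networks in which both ends of an edge receive the same payoff the problem is CLS-complete \cite{APY}. Our hardness proof uses the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM}. Our counterexample borrows an idea from asynchronous circuits, the C-element of Muller and Bartky \cite{MB59}.

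\subsection{Our contributions}

We settle both conjectures and the question about weighted chains, and we determine the order of the length of the shortest (coalitional) improvement paths on open chains. Table~\ref{tab:summary} lists the results; $n$ is the number of nodes and $l$ the number of colours.

The counterexample to Conjecture 1 uses three colours, the least possible number. The existence of strong equilibria, which the conjecture would have implied, is nevertheless true. So for indegree two the equilibria are always there and easy to compute, but the players may be unable to reach them. For coalitional paths on weighted chains we prove finiteness only and give no polynomial bound.

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
graph & question & earlier & this paper\\
\midrule
open chain & improvement path & $3vm^3$ \cite{ASW}, $\cO(vm^2)$ \cite{SW16} & $4vm$ [Thm.~\ref{thm:chain}]\\
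open chain & coalitional path & $4vm^4$ \cite{ASW}, $\cO(vm^3)$ \cite{SW16} & $8vm$ [Thm.~\ref{thm:cchain}]\\
weighted open chain & improvement path & $\cO(vm^3)$ \cite{SW16} & $4vm$ [Thm.~\ref{thm:chain}]\\
weighted open chain & coalitional path & open & finite [Thm.~\ref{thm:wchain}]\\
indegree $\le 2$ & c-weak acyclicity & conjectured & false [Thm.~\ref{thm:counter}]\\
indegree $\le 2$ & strong equilibrium & open & exists, $\cO(nl)$ [Thms.~\ref{thm:exist}, \ref{thm:time}]\\
indegree $\le 3$ & pure equilibria & may not exist & NP-complete [Thm.~\ref{thm:hard}]\\
indegree $\le 3$ & mixed equilibrium & open & PPAD-hard [Thm.~\ref{thm:hard}]\\
\bottomrule
\end{tabular}
\caption{Summary. The linear bounds are optimal up to a constant factor (Example~\ref{exa:lower}).}
\label{tab:summary}
\end{table}

\subsection{Structure of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:games} contain the definitions. The counterexample is in Section~\ref{sec:counter} and the linear bound on improvement paths in Section~\ref{sec:chains}. Section~\ref{sec:strong} deals with strong equilibria and Section~\ref{sec:complexity} with computational complexity. Section~\ref{sec:concl} lists what remains open.

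\section{Preliminaries}\label{sec:prelim}

In a finite strategic game a \bfe{joint strategy} $s$ specifies a strategy $s_i$ for each player $i$, who then receives the payoff $p_i(s)$. A passage from $s$ to $s'\ne s$ is a \bfe{deviation} of the coalition $K=\{i\mid s_i\ne s'_i\}$. It is \bfe{profitable} if $p_i(s')>p_i(s)$ for all $i\in K$. A player who has no profitable deviation on his own plays a \bfe{best response}. We call $s$ a \bfe{Nash equilibrium} if all players play best responses, and a \bfe{strong equilibrium} if no coalition has a profitable deviation. Strategies are pure except in Section~\ref{sec:complexity}.

A \bfe{c-improvement path} is a maximal sequence of profitable deviations. An \bfe{improvement path} is a maximal sequence of profitable deviations of single players. The length of a path is its number of deviations. A game is \bfe{(c-)weakly acyclic} if a finite (c-)improvement path starts at every joint strategy. Following \cite{ASW}, it \bfe{ensures (c-)improvement paths of length $X$} if these paths can be chosen of length at most $X$.

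\section{Coordination games on directed graphs}\label{sec:games}

Take a directed graph with $n$ nodes, without loops or parallel edges, with positive edge weights $w_{j\to i}$. Each node $i$ has a non-empty set $C(i)\subseteq\{1,\dots,l\}$ of colours; we say that $i$ \bfe{accepts} these colours. In the resulting \bfe{coordination game} the players are the nodes, the strategies of $i$ are the colours in $C(i)$, and
\[
p_i(s)=\sum_{j\to i,\ s_j=s_i} w_{j\to i}+\beta(i,s_i),
\]
where $\beta\ge 0$ is a fixed \bfe{bonus}. Unless we say otherwise, all weights are $1$ and all bonuses are $0$. In that case a node of indegree at most two that has a positive payoff plays a best response.

Call a profitable deviation \bfe{elementary} if all members of the coalition switch to the same colour and the coalition induces a strongly connected subgraph, possibly a single node. The next lemma is a variant of the observation in \cite{SW16,ASW} that a profitable deviation from a Nash equilibrium creates a unicoloured cycle.

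\begin{lemma}\label{lem:elem}
In a coordination game with weights and bonuses, every joint strategy that is not a strong equilibrium admits an elementary deviation.
\end{lemma}

\begin{proof}
Take a profitable deviation from $s$ to $s'$ and a colour $c$ to which some node switches. In the subgraph induced by the nodes that switch to $c$, choose a strongly connected component $K$ that no edge of this subgraph enters. Let only $K$ switch to $c$. An in-neighbour of a member of $K$ that holds $c$ in $s'$ either lies in $K$ or holds $c$ in $s$. So each member of $K$ receives at least its payoff in $s'$.
\end{proof}

\section{Graphs of indegree two}\label{sec:counter}

We begin by refuting Conjecture 1. In the game below a node can change its colour only when both of its in-neighbours are ready, as in an inverting C-element. This keeps three parallel rings in step, so that no order of deviations can stop their oscillation.

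\begin{theorem}\label{thm:counter}
There is a coordination game with three colours on a graph with nine nodes, each of indegree and outdegree two, that is neither weakly acyclic nor c-weakly acyclic.
\end{theorem}

\begin{proof}
The colours are the elements of $\Z_3$ and the nodes are the pairs $(t,i)\in\Z_3\times\Z_3$. We call $t$ the \emph{layer} and $i$ the \emph{index} of the node. Put
\[
(t,i)\to(t+1,j)\ \text{ whenever } i\ne j,\qquad C(t,i)=\{i+1,\,i-1\}.
\]
A node $(t,i)$ has \emph{sign} $\sigma\in\{+1,-1\}$ if it holds the colour $i+\sigma$.

Suppose that $(t+1,j)$ has sign $\sigma$. Its in-neighbour $(t,j+\sigma)$ does not accept the colour $j+\sigma$. Its in-neighbour $(t,j-\sigma)$ holds this colour iff it has sign $-\sigma$. So the payoff of $(t+1,j)$ is $1$ if $(t,j-\sigma)$ has sign $-\sigma$, and is $0$ otherwise. This gives the following rule.
\begin{itemize}
\item[$(*)$] If $(t+1,j)$ changes its sign from $\sigma$ to $-\sigma$ in a profitable deviation, then $(t,j-\sigma)$ has sign $\sigma$ before the deviation and $(t,j+\sigma)$ has sign $\sigma$ after it.
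\end{itemize}

Let $A\subsetneq\Z_3$ and $B\subseteq\Z_3$ be such that $\Z_3\setminus\{j\}\subseteq A$ for every $j\in B$. Note that then $|B|\le1$. Denote by $[t,\sigma,A,B]$ the joint strategy in which
\begin{itemize}
\item all nodes of layer $t-1$ have sign $\sigma$,
\item in layer $t$ the nodes with index in $A$ have sign $-\sigma$ and the others $\sigma$,
\item in layer $t+1$ the nodes with index in $B$ have sign $\sigma$ and the others $-\sigma$.
\end{itemize}
An example is $[1,+1,\emptyset,\emptyset]$. No such joint strategy is a Nash equilibrium, since a node $(t,i)$ with $i\notin A$ gains by changing its sign. So it suffices to show that every profitable deviation from $[t,\sigma,A,B]$ leads to a joint strategy of the same form.

The nodes of layer $t$ with index in $A$ and of layer $t+1$ with index in $B$ have payoff $1$, so they do not deviate. After the deviation let $A'\supseteq A$ be the set of indices with sign $-\sigma$ in layer $t$, let $B'\supseteq B$ be the set of those with sign $\sigma$ in layer $t+1$, and let $D$ be the set of those with sign $-\sigma$ in layer $t+2=t-1$. By $(*)$ we have $\Z_3\setminus\{j\}\subseteq A'$ for every $j\in B'$. Also by $(*)$, every $j\in D$ satisfies $j-\sigma\in B$ and $j+\sigma\in B'$. Hence $|D|\le1$, and $\Z_3\setminus\{j\}\subseteq B'$ for $j\in D$. Three cases arise.
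\begin{itemize}
\item If $A'\ne\Z_3$, then $|B'|\le 1$ and $D=\emptyset$. The result is $[t,\sigma,A',B']$.
\item If $A'=\Z_3$ and $B'\ne\Z_3$, the result is $[t+1,-\sigma,B',D]$.
\item If $A'=B'=\Z_3$, the result is $[t+2,\sigma,D,\emptyset]$. \qedhere
\end{itemize}
\end{proof}

Two colours would not suffice, since games with two colours are weakly and c-weakly acyclic on every graph \cite[Section 6]{ASW}.

\section{Open chains of simple cycles}\label{sec:chains}

An \bfe{open chain} is a union of $m\ge2$ directed simple cycles $\cC_1,\dots,\cC_m$, each with at least three nodes, in which consecutive cycles share exactly one node and all other pairs are disjoint. Its number of edges is $e=n+m-1$. If all cycles have $v$ nodes, then $e=vm$. In this section the weights are arbitrary.

Let $u_i$, for $0<i<m$, be the node shared by $\cC_i$ and $\cC_{i+1}$. Choose one further node $u_0$ of $\cC_1$ and one further node $u_m$ of $\cC_m$. We call $u_0,\dots,u_m$ the \bfe{junctions} and picture them from left to right. The cycle $\cC_i$ then reads $u_{i-1},R_i,u_i,L_i$, where $R_i$ and $L_i$ are paths of nodes of indegree one. We call these paths \bfe{wires}. One of $R_i$ and $L_i$ may be empty.

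The \bfe{left input} of $u_i$ is the colour of its predecessor on $\cC_i$, and its \bfe{right input} is the colour of its predecessor on $\cC_{i+1}$. The weights of the two edges are $\lambda_i$ and $\rho_i$, respectively. As the left input of $u_0$ and the right input of $u_m$ we take a fixed colour that nobody accepts, with $\lambda_0=\rho_m=0$.

To \bfe{flush} a wire is to let its nodes, in their order, switch to a best response if they do not play one. We shall often use the following evident fact.
\begin{itemize}
\item[(W)] Suppose that all nodes of a wire play best responses. When the wire is next flushed, the nodes that move form an initial part of it and adopt the colour of the junction at which the wire starts. None moves unless this junction has moved in the meantime.
\end{itemize}

We schedule the players in \bfe{sweeps}, numbered $1,2,\dots$. The odd sweeps follow the order $u_0,R_1,u_1,\dots,R_m,u_m$ and the even sweeps the order $u_m,L_m,u_{m-1},\dots,L_1,u_0$. A scheduled node that does not play a best response switches to one.

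The \bfe{front input} of a junction in a sweep is its input, at its turn, on the side from which the sweep arrives. The other one is its \bfe{rear input}. A junction that moves adopts one of them, and we break ties in favour of the front input. The move is \bfe{forward} if the junction adopts its front input and \bfe{backward} otherwise.

For $t\ge2$ the rear input of a junction in sweep $t$ equals its front input in sweep $t-1$, because the in-neighbour in question is not scheduled between the two turns. We say that the junction is \bfe{hit} in sweep $t$, by its front input, if this differs from its rear input in sweep $t-1$. The first junction of a sweep is never hit.

\begin{lemma}\label{lem:moves}
Let $t\ge2$ and let $u$ be a junction.
\begin{enumerate}[(i)]
\item If $u$ moves in sweep $t$, then it is hit by a colour other than its own.
\item If $u$ moves backward in sweep $t$, then it does not accept its front input, the weight on the front side is at least the weight on the rear side, and the colour it gives up was its rear input in sweep $t-1$.
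\item If $u$ moves in sweep $t$, then it does not move backward in sweep $t+1$. If $u$ moves backward in sweep $t$, then it does not move backward in sweep $t+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ After its previous turn $u$ played a best response. This remains so if its inputs are unchanged or if one of them changes to its own colour.

$(ii)$ Let $u$ switch from $y$ to $z$. After the previous turn $y$ was a best response, although $z$ was already an input. So $y$ was the input on the other side, which is now the front side, and the weight on this side is at least the weight on the side of $z$. An accepted front input would therefore now pay at least as much as $z$, and would have been chosen.

$(iii)$ After a move in sweep $t$, the front input of $u$ is either its own colour or, by $(ii)$, a colour it does not accept. This is its rear input in sweep $t+1$, so $u$ does not switch to it. After a backward move this input is not accepted, whereas by $(ii)$ a backward move in sweep $t+2$ requires $u$ to hold it.
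\end{proof}

\begin{lemma}\label{lem:origin}
\begin{enumerate}[(i)]
\item Suppose that $u$ is hit in sweep $t\ge3$. Then the junction $u'$ that precedes $u$ in this sweep moved in sweep $t-1$ or $t$. Moreover, $u$ is hit by the current colour of $u'$, and all nodes of the wire from $u'$ to $u$ hold this colour.
\item Suppose that $u$ moves in sweep $t\ge4$. Let $o$ be the last junction before $u$ in this sweep that does not move in it. Then $o$ moved backward in sweep $t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ This is clear if the wire is empty. Otherwise it follows from (W), since the wire was flushed in sweep $t-2$, after the turn of $u'$.

$(ii)$ The junction $o$ exists because the first junction of the sweep does not move. The next junction $o'$ moves in sweep $t$. By $(i)$, $o$ moved in sweep $t-1$ and $o'$ is hit by the colour that $o$ then adopted. If that move had been forward, then by $(i)$, applied to sweep $t-1$, this would be the colour of $o'$ itself. This contradicts Lemma~\ref{lem:moves}$(i)$.
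\end{proof}

We call $o$ the \bfe{origin} of the move of $u$. Thus each backward move can be traced to one in the previous sweep. We now show that this cannot go on for long.

\begin{theorem}\label{thm:chain}
Every coordination game on a weighted open chain with $e$ edges ensures improvement paths of length $4e$. For $m$ cycles of length $v$ this bound is $4vm$.
\end{theorem}

\begin{proof}
We claim that no junction moves backward in sweep 6. Otherwise let $u_h$ be the first one to do so and let $u_g$ be the origin of its move. Sweep 6 goes to the left, so $h<g$, and all junctions strictly between $u_h$ and $u_g$ move forward in sweep 6.

The junction $u_g$ moves backward in sweep 5. Let $i$ be the least index greater than $h$ such that $u_i$ moves backward in sweep 5, and let $u_j$ be the origin of this move. By Lemma~\ref{lem:moves}$(iii)$, $u_h$ does not move in sweep 5, so $h\le j<i\le g$. Since $u_j$ moves backward in sweep 4, the same lemma gives $j\ne h$. All junctions strictly between $u_j$ and $u_i$ move forward in sweep 5.

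Let $u_k$ be the origin of the move of $u_j$ in sweep 4. As $u_i$ does not move in sweep 4, we have $j<k\le i$. Since $u_k$ moves backward in sweep 3, Lemma~\ref{lem:moves}$(iii)$ gives $k\ne i$. Hence
\[
h<j<k<i\le g .
\]
So $u_k$ adopts its left input in sweep 5, and in sweep 6, with this input unchanged, it abandons it for its right input. This requires $\rho_k>\lambda_k$. But its backward move in sweep 3 gives $\lambda_k\ge\rho_k$ by Lemma~\ref{lem:moves}$(ii)$. This proves the claim.

By Lemma~\ref{lem:origin}$(ii)$ no junction moves in sweep 7. So after this sweep every wire has been flushed since the last move of the junction at which it starts. Every junction played a best response at its last turn, and its inputs have not changed since. We have reached a Nash equilibrium.

Each node of a wire was scheduled at most four times. Each of $u_1,\dots,u_{m-1}$ moved at most six times. The junction $u_0$ can move only in sweeps $1,2,4,6$ and $u_m$ only in sweeps $1,3,5$. The path therefore has length at most $4n+2(m-1)\le4e$.
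\end{proof}

A linear number of steps is necessary, even if coalitions are allowed.

\begin{example}\label{exa:lower}
Take $m$ unweighted cycles of length $v\ge3$ in which each wire $L_i$ is a single node with the only colour $z$. Let $C(u_0)=\{x\}$. Let the remaining $(v-2)m$ nodes, which form the path $R_1,u_1,\dots,R_m,u_m$, accept $x$ and $y$ and start with $y$. No payoff can exceed $1$. So at each moment only the first node of this path that holds $y$ can take part in a profitable deviation. Every improvement or c-improvement path from this joint strategy has length $(v-2)m\ge vm/3$.
\end{example}

\section{Strong equilibria}\label{sec:strong}

We first show that what fails in Conjecture 1 is only the reachability of equilibria.

\begin{theorem}\label{thm:exist}
Every coordination game on a graph of indegree at most two has a strong equilibrium.
\end{theorem}

\begin{proof}
For a set $X$ of nodes put $C(X)=\bigcap_{i\in X}C(i)$. We partition the nodes into \emph{clusters} and then give each cluster a single colour. Given a partition and a colour $c$, let $D_c$ be the following graph. Its vertices are the clusters $X$ with $c\in C(X)$, and it has an edge from $X$ to $Y\ne X$ if some edge leads from a node of $X$ to a node of $Y$.

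\smallskip\noindent\emph{Phase 1.} Start with singleton clusters. For $c=1,\dots,l$ in turn, merge each strongly connected component of the current graph $D_c$ into one cluster. Every cluster $X$ then induces a strongly connected subgraph and has $C(X)\ne\emptyset$.

After round $c$ the graph $D_c$ is acyclic, and it stays so. Indeed, a cluster formed later from several parts is not a vertex of $D_c$, since otherwise its parts would have formed a cycle in $D_c$. So later rounds only delete vertices from $D_c$.

\smallskip\noindent\emph{Phase 2.} Say that $c$ \emph{attracts} a cluster $X$ if every node of $X$ has an in-neighbour outside $X$ with colour $c$. For $c=1,\dots,l$ in turn, go through the uncoloured clusters of $D_c$ in a topological order of $D_c$. Give $X$ the colour $c$ if $c$ attracts $X$ or $c=\max C(X)$. Let $s$ be the resulting joint strategy.

Because of the topological order, $c$ attracts $X$ at the time of this test iff it does so in $s$. Consequently,
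\begin{equation}\label{eq:attract}
\text{if some $c\in C(X)$ attracts $X$ in $s$, then so does the colour of $X$.}
\end{equation}
Indeed, the colour of $X$ is at most $c$, and if it is smaller, then it was not given for being $\max C(X)$.

\smallskip
Suppose that a coalition $K$ has an elementary deviation from $s$ to a colour $c$. A member of $K$ that lies in a cluster with several nodes has a positive payoff in $s$, so it must obtain $2$. Hence its in-neighbours in that cluster belong to $K$. By strong connectivity $K$ is a union of clusters. These form a strongly connected subgraph of the acyclic graph $D_c$, so $K$ is a single cluster.

If $K$ is a single node, then it has an in-neighbour with colour $c$. By \eqref{eq:attract} its payoff in $s$ is positive, so it plays a best response, a contradiction. If $K$ has several nodes, then the payoff of each of them rises from $1$ to $2$. So each has exactly one in-neighbour in $K$, and the other one holds $c$. Thus $c$ attracts $K$, and by \eqref{eq:attract} all nodes of $K$ have payoff $2$ in $s$, again a contradiction. By Lemma~\ref{lem:elem}, $s$ is a strong equilibrium.
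\end{proof}

The theorem fails for indegree three \cite[Example 1]{ASW}. It also fails with weights: see the weighted triangle without a Nash equilibrium in \cite[Section 4]{ASW}, whose bonuses can be replaced by in-neighbours with a single colour.

We now return to open chains. A \bfe{block} is a union $\cC_{a+1}\cup\dots\cup\cC_b$ with $a<b$. Its \bfe{left end} is $u_a$ and its \bfe{right end} is $u_b$. The coalition of an elementary deviation is a single node or a block. When we say that a block deviates, we mean an elementary deviation. For unweighted chains the following lemma is in \cite[Section 6]{ASW}.

\begin{lemma}\label{lem:frozen}
Suppose that $\cC_j$ is unicoloured, $\lambda_{j-1}\le\rho_{j-1}$ and $\lambda_j\ge\rho_j$. Then no node of $\cC_j$ takes part in a profitable deviation.
\end{lemma}

\begin{proof}
A node of $\cC_j$ can gain only if its predecessor on $\cC_j$ deviates with it. So the whole cycle would have to deviate. But $\cC_j$ contains a node of a wire, and this node has its maximal payoff.
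\end{proof}

On an unweighted chain, therefore, a block that has deviated never changes again. Its deviation may upset the nodes on both sides, and we have to show that the total cost of calming them down is linear.

Call $u_i$ \bfe{left-safe} in a joint strategy if
\begin{itemize}
\item some node of $L_{i+1}$ has payoff $1$, or
\item $u_i$ has a positive payoff, and its left input is its own colour or a colour it does not accept.
\end{itemize}
A left-safe junction is not the left end of a block that can deviate. In the first case a node of the block cannot gain. In the second case $u_i$ would need payoff $2$, but its left input does not change. The notion of a \bfe{right-safe} junction is symmetric. Whether $u_i$ is right-safe depends only on the colours of $u_{i-1}$, $R_i$, $u_i$ and on the right input of $u_i$.

\begin{lemma}\label{lem:repair}
On an unweighted open chain, let a block with right end $u_b$ deviate from a Nash equilibrium. Perform three sweeps, to the right, to the left and to the right, on the part of the chain to the right of $u_b$. Then all nodes of this part play best responses. The junctions that moved are $u_{b+1},\dots,u_r$ for some $r\ge b$. Each of them moved at most twice and is now left-safe.
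\end{lemma}

\begin{proof}
In the Nash equilibrium all nodes played best responses. So Lemma~\ref{lem:moves}$(i)$, $(ii)$ and Lemma~\ref{lem:origin}$(i)$ apply from the first sweep on, if we compare the first inputs with those in the equilibrium and count the switch of $u_b$ as a move in the first sweep. In particular, the junctions that move in the first sweep form a run $u_{b+1},\dots,u_r$.

In the second sweep no $u_i$ with $i\ge r$ is hit. A junction that moved forward in the first sweep has a positive payoff and stays. A junction $u_i$ that moved backward does not accept its left input, so if it moves again, it takes the colour of $u_{i+1}$. It follows, from left to right, that in the third sweep a junction can be hit only by its own colour, and none moves. As in the proof of Theorem~\ref{thm:chain}, all nodes of the part now play best responses.

Let $b<i\le r$. After the first sweep the left input of $u_i$ is its own colour or is not accepted, and by the above this is still so at the end. Hence $u_i$ is left-safe if its final payoff is positive.

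Otherwise $u_i$ moved backward in the first sweep and was hit in the second one. So $i<r$, and all nodes of $L_{i+1}$ hold the final colour of $u_{i+1}$. This wire is not empty. For if it were, then in the first sweep $u_i$ would have taken the colour of $u_{i+1}$, and $u_{i+1}$ would not have moved. So $u_i$ is left-safe in this case, too.
\end{proof}

We call these three sweeps, and their mirror image on the left of the block, \bfe{repairs}.

\begin{theorem}\label{thm:cchain}
Every coordination game on an open chain with $e$ edges ensures c-improvement paths of length $8e$. For $m$ cycles of length $v$ this bound is $8vm$.
\end{theorem}

\begin{proof}
\emph{Phase 1.} Reach a Nash equilibrium in at most $4e$ steps, using Theorem~\ref{thm:chain}.

\smallskip\noindent\emph{Phase 2.} As long as the current Nash equilibrium is not strong, let a block deviate (Lemma~\ref{lem:elem}) and perform the repairs on both sides of it. By Lemma~\ref{lem:frozen} the block never changes again. So the two repairs do not interact and lead to a Nash equilibrium, and the phase ends after at most $m$ rounds.

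The junctions that have not yet deviated with a block fall into maximal runs, which we call \emph{segments}. The junctions of a deviating block lie in one segment, and the round does not affect the other segments. Call a segment \emph{closed} if no block with its junctions in it can deviate. The junctions of a closed segment never move again. Call a segment \emph{regular} if its junctions that have moved in Phase 2 form an initial run of left-safe junctions and a disjoint final run of right-safe junctions, and each of them has moved in only one repair. Either run may be empty.

We claim that after each round every segment is closed or regular. At the start there is one regular segment. Let a block with ends $u_a$ and $u_b$ deviate in a regular segment. Then $u_a$ is not in the initial run and $u_b$ is not in the final run, so no junction of the block has moved before in Phase 2. By symmetry it suffices to consider the new segment to the right of $u_b$.

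The repair moves $u_{b+1},\dots,u_r$ and makes them left-safe. The junctions of the old final run with index at least $r+2$ remain right-safe. If the old final run contains none of $u_{b+1},\dots,u_{r+1}$, then the new segment is regular. Otherwise all its junctions with index at least $r+2$ are right-safe. A block that can deviate in this segment has a left end of index at least $r+1$, and so a right end of index at least $r+2$, which is impossible. So the segment is closed, and the claim follows.

Thus in Phase 2 a junction either changes its colour once, with a block, or moves in at most two repairs, at most twice in each. By (W) a node of a wire changes its colour at most as often as the junction at which the wire starts. Hence Phase 2 has at most $4n\le4e$ steps.
\end{proof}

With weights a unicoloured cycle can be destroyed later, so this argument breaks down. A different one answers the question of \cite{SW16,ASW}.

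\begin{theorem}\label{thm:wchain}
Every coordination game on a weighted open chain is c-weakly acyclic.
\end{theorem}

\begin{proof}
For the sake of induction we allow the left input of $u_0$ and the right input of $u_m$ to be arbitrary fixed colours with arbitrary weights $\lambda_0,\rho_m\ge0$. These are bonuses, and Lemmas~\ref{lem:elem} and~\ref{lem:frozen} still apply. If such an input is not accepted, we take its weight to be $0$. We also allow $m=1$, and $m=0$, which means a single node. We prove by induction on $m$ that a strong equilibrium can be reached from every joint strategy by elementary deviations. For $m=0$ this is trivial.

Let $m\ge1$ and suppose that the claim fails. Then there is a non-empty set $T$ of joint strategies that contains no strong equilibrium, is closed under elementary deviations, and in which any element can be reached from any other by such deviations. All joint strategies below belong to $T$. Call a node \emph{constant} if it has the same colour throughout $T$.

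Call a joint strategy \emph{settled at $j$} if no coalition contained in $(\cC_1\cup\dots\cup\cC_j)\setminus\{u_j\}$ has an elementary deviation. This can always be achieved by moves of these nodes alone: flush $L_j$, apply the induction hypothesis to the chain from $u_0$ to $u_{j-1}$ with its current right input, and flush $R_j$.

\smallskip\noindent\emph{Step 1. No junction is constant.}
If $u_j$ were constant, we could settle the left side of $u_j$ and, symmetrically, its right side. By Lemma~\ref{lem:elem} the result would be a strong equilibrium.

\smallskip\noindent\emph{Step 2. If an input of a junction is the same accepted colour $x$ throughout $T$, then its weight is smaller than that of the other input.}
Otherwise the junction never gives up $x$, so by Step 1 it never holds $x$. Yet it takes part in some deviation, which pays it at most the other weight. At that point it could switch to $x$ on its own, a contradiction.

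\smallskip
It follows that $\lambda_0<\rho_0$ and $\lambda_m>\rho_m$. Let $j\ge1$ be the least index with $\lambda_j\ge\rho_j$, so that $\lambda_{j-1}<\rho_{j-1}$. By Lemma~\ref{lem:frozen} and Step 1, $\cC_j$ is never unicoloured. In particular no block containing $\cC_j$ ever deviates. So an elementary deviation that involves $u_j$ changes no node to the left of $u_j$.

\smallskip\noindent\emph{Step 3. In a joint strategy settled at $j$, the colour of $u_j$ differs from its left input.}
Otherwise $u_j$ cannot move as long as its left input is unchanged, and no node to its left can move as long as $u_j$ does not. So $u_j$ would be constant.

\smallskip\noindent\emph{Step 4. In a joint strategy settled at $j$ in which $u_j$ accepts its left input $x$, no elementary deviation involves $u_j$.}
Suppose that one does. Either it gives $u_j$ the colour $x$, or it pays $u_j$ at most $\rho_j\le\lambda_j$, in which case $u_j$ can switch to $x$ on its own. So we can let $u_j$ adopt $x$ without changing anything to its left. Now flush $L_j$. If the right input of $u_{j-1}$ is the same as before, then the result is settled at $j$, contrary to Step 3. So by (W) this input is now $x$ and all nodes of $L_j$ hold $x$.

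We check that $u_{j-1}$ and all nodes of $R_j$ accept $x$. This is clear if $R_j$ is empty. Otherwise the last node of $R_j$ holds $x$ and, by Step 2, is not constant. So somewhere in $T$ it adopts $x$. It does so on its own, by copying its predecessor. The predecessor thus holds $x$ somewhere in $T$, and it is not constant either, since otherwise its successor would never give up $x$. Repeating this argument along the wire we arrive at $u_{j-1}$.

Since $\rho_{j-1}>\lambda_{j-1}$, the junction $u_{j-1}$ now holds $x$ or can profitably switch to it. Flushing $R_j$ then makes $\cC_j$ unicoloured, a contradiction.

\smallskip\noindent\emph{Step 5.}
Let $H$ be the game on the chain from $u_j$ to $u_m$ in which the left input of $u_j$ has weight $0$. By the induction hypothesis some sequence of elementary deviations leads from the current joint strategy to a strong equilibrium of $H$. Perform it in the original game, settling at $j$ before each deviation and after the last one. Each deviation is profitable in the original game. Indeed, by Step 3 the payoffs of the deviating nodes before it are the same as in $H$, and after it they are at least as large.

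The final joint strategy lies in $T$, so it admits an elementary deviation. This must involve $u_j$. By Step 4 the left input of $u_j$ is not accepted. So the deviation is also profitable in $H$, a contradiction.
\end{proof}

\section{Complexity issues}\label{sec:complexity}

As in \cite{ASW}, the colour sets are given as an $n\times l$ matrix and the graph by adjacency lists. The following bound is linear in the size of this input. For open chains it improves the bound $\cO(vm^4l)$ of \cite[Section 7]{ASW}.

\begin{theorem}\label{thm:time}
For a coordination game on a graph of indegree at most two, a strong equilibrium can be computed in time $\cO(nl)$.
\end{theorem}

\begin{proof}
The graph has at most $2n$ edges. Each of the $2l$ rounds in the proof of Theorem~\ref{thm:exist} builds one graph $D_c$ and computes its strongly connected components or a topological order. This and the tests for attraction take time $\cO(n)$. The values $\max C(X)$ are computed once, in time $\cO(nl)$.
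\end{proof}

One more in-neighbour makes all the equilibrium problems hard. We need the following result of \cite[Section 2]{DFHM}. An instance of \textsc{Pure-Circuit} consists of variables and gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. The task is to assign to the variables values in $\{0,1,\bot\}$ that satisfy all gates.
\begin{itemize}
\item A \textsf{NOR} gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and must be $0$ if some input is $1$.
\item A \textsf{PURIFY} gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, then both outputs must equal it.
\end{itemize}
This problem is PPAD-complete.

\begin{theorem}\label{thm:hard}
For coordination games with three colours on graphs of indegree at most three, without weights and bonuses,
\begin{enumerate}[(i)]
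\item it is NP-complete to decide whether a Nash equilibrium exists, and likewise for a strong equilibrium,
\item it is PPAD-hard to find a mixed Nash equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
The colours are the elements of $\Z_3$. A node $u$ has \emph{type} $j$ if $C(u)=\{j+1,j-1\}$, and then its \emph{value} $x_u$ is the probability that it chooses $j+1$. Let $\Delta$ be its expected payoff for $j+1$ minus that for $j-1$. In a mixed equilibrium the value is $1$ if $\Delta>0$ and $0$ if $\Delta<0$. An in-neighbour $y$ contributes to $\Delta$ the amount $2x_y-1$ if it has type $j$, the amount $-x_y$ if it has type $j+1$, and $1$ if its only colour is $j+1$. We use the following gadgets.
\begin{itemize}
\item A \emph{copy} of $u$ has the type of $u$ and the single in-neighbour $u$. Its value is $1$ if $x_u>1/2$ and $0$ if $x_u<1/2$.
\item An \emph{inverter} of a node $u$ of type $j+1$ has type $j$. Its in-neighbours are $u$, a copy $u'$ of $u$, and a node with the only colour $j+1$. Here $\Delta=1-x_u-x_{u'}$, so the value is $0$ if $x_u>1/2$ and $1$ if $x_u<1/2$. Three inverters in series form a \textsf{NOT} gate whose input and output have type $0$.
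\item An \textsf{OR} node has type $0$. Its in-neighbours are two nodes $u,y$ of type $0$ and a node with the only colour $1$. Here $\Delta=2x_u+2x_y-1$, so the value is $0$ if both inputs are $0$ and is $1$ if some input is $1$.
\end{itemize}

$(i)$ Both problems are in NP. For strong equilibria it suffices by Lemma~\ref{lem:elem} to test one colour $c$ at a time. As in \cite[Section 7]{ASW}, start with all nodes that can switch to $c$ and repeatedly discard those that would not gain.

Given a Boolean circuit, build it from \textsf{NOT} gates and \textsf{OR} nodes. Its inputs are nodes of type $0$ without in-neighbours. Let $o$ be its output. Add an \textsf{OR} node $r$ whose inputs are $o$ and \textsf{NOT} $r$. The Nash equilibria are the joint strategies in which every gadget computes its Boolean function. The equation $x_r=x_o\vee\neg x_r$ has a solution iff $x_o=1$. So a Nash equilibrium exists iff the circuit is satisfiable.

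Every cycle of this graph passes through the three inverters of $r$, which have no colour in common. So no coalition of several nodes has an elementary deviation, and by Lemma~\ref{lem:elem} every Nash equilibrium is strong.

$(ii)$ Take three inverters arranged in a ring; up to renaming, this is the game of \cite[Example 1]{ASW}. In a mixed equilibrium each of them has value $1/2$, since going round the ring from any other value gives a contradiction. Let $h$ be the one of type $1$.

Represent each variable of a \textsc{Pure-Circuit} instance by a node of type $0$, and read the values in $(0,1)$ as $\bot$. Implement a \textsf{NOR} gate by an \textsf{OR} node followed by a \textsf{NOT} gate. For a \textsf{PURIFY} gate with input $u$, let the first output be a copy of $u$, and let the second output have the in-neighbours $u$ and $h$. For the two outputs $\Delta$ equals $2x_u-1$ and $2x_u-3/2$, respectively. These numbers are not both zero, so at least one output is in $\{0,1\}$. If $x_u\in\{0,1\}$, then both outputs equal $x_u$. Hence every mixed Nash equilibrium yields a solution of the instance.
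\end{proof}

\section{Conclusions}\label{sec:concl}

For coordination games without weights and bonuses, indegree two is exactly the range in which equilibria are guaranteed to exist. In this range a strong equilibrium can be computed in linear time, while for indegree three even mixed equilibria are hard to find. Local search has a narrower scope. It succeeds on open chains within a linear number of steps, but it can fail on a graph of indegree two with nine nodes.

Two questions remain. The proof of Theorem~\ref{thm:wchain} gives no polynomial bound, and we do not know whether games on weighted open chains ensure c-improvement paths of linear, or even polynomial, length. We also do not know how hard it is to decide whether a given game on a graph of indegree two is weakly acyclic.

\end{document}
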